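\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tp}{{\rm top}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bu}{{\bullet}}
\newcommand{\h}{\tfrac12}

\begin{document}

\title{Associated $tW$ production at high energy:\\
electroweak Sudakov expansion of the mass-suppressed\\
amplitudes in the SM and in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the one-loop electroweak Sudakov expansion of the six helicity
amplitudes of $bg\to tW^-$ that are suppressed by one power of mass over energy.
All double and single logarithms are given in closed form, in the SM and in the
MSSM, for arbitrary mass ratios. They do not follow the universal rules that hold
for unsuppressed amplitudes. The coefficient of the double logarithm depends on
the scattering angle, and it receives contributions from soft top quarks,
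charginos and neutralinos. We apply the result to the transverse polarization of
the top quark.
\end{abstract}

\maketitle

\section{Introduction}

The complete one-loop electroweak correction to $bg\to tW^-$ in the MSSM was
computed numerically by Beccaria, Macorini, Renard and Verzegnassi~\cite{BMRV},
and hard photon emission was added in~\cite{hard}. Its energy dependence is known
analytically for the three helicity amplitudes that survive at Born level when
$s\to\infty$~\cite{BRV,BMRV}. Ref.~\cite{BMRV} found that two mass-suppressed
amplitudes, $F_{---0}$ and $F_{-++-}$, cannot be neglected below 1~TeV. It left
open whether the Sudakov coefficients of such amplitudes are simple combinations
of couplings and quantum numbers.

Later analytic work has mostly concerned unsuppressed amplitudes. The algorithm
of Denner and Pozzorini~\cite{DP} has been automated~\cite{PZ,LM1}, the
logarithms are available at two loops~\cite{LM2}, and the constant terms are
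known for several MSSM processes~\cite{simple}. Mass-suppressed amplitudes remain
outside these methods, and the algorithm is known to miss part of their
logarithms~\cite{SMEFT1,SMEFT2}. In QED and QCD, Penin and Liu have shown that
such amplitudes contain double logarithms due to soft fermions~\cite{Penin}. We
know of no corresponding result for $tW$ production.

This paper answers the question of~\cite{BMRV} at first order in
mass over energy. The result is Eqs.~(\ref{main})--(\ref{MSSM}). Together with
the known leading terms, it gives every one-loop logarithm of $s$ in all twelve
helicity amplitudes through order $1/\sqrt s$. The coefficients are simple, but
they are not sums over external legs. Moreover the MSSM differs from the SM in
the \emph{double} logarithms, which does not happen at leading power.

The derivation uses three known tools: the background-field method~\cite{BFM},
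massive spinors with a free spin axis~\cite{Ditt,BS}, and the asymptotic loop
integrals of Roth and Denner~\cite{RD}. It is analytic throughout. It is tested by
(a)~the factorization of the infrared divergences, (b)~gauge invariance and
(c)~supersymmetric cancellations. Section~\ref{sec:diag} describes the diagrams
and the integrals. Section~\ref{sec:sud} states the expansion, derives it and
presents the tests. Section~\ref{sec:phys} discusses observables.

\section{$bg\to tW$ at one loop and at first order in the masses}
\label{sec:diag}

We write $m=m_t$, $M=M_W$ and $y_t^2=g^2m^2/2M^2$. The MSSM Yukawa couplings are
$h_t=y_t/s_\beta$ and $h_b$, and $h^2=h_t^2+h_b^2$. We neglect $m_b\propto
h_bc_\beta$, except as a regulator, but keep $h_b$, which matters at large
$\tan\beta$. In the SM $h_t=y_t$ and $h_b=0$. All parameters are real and there is
no flavor mixing. Gluon and gluino loops are not considered. The photon has an
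infinitesimal mass. We call charginos and neutralinos \emph{inos}.

The limit is $s\to\infty$ at fixed masses and fixed angle $0<\theta<\pi$ between
$b$ and $t$. Put $c=\cos\frac\theta2$ and $\sigma=\sin\frac\theta2$, so that
$t=-s\sigma^2$ and $u=-sc^2$. For $r=s,t,u$ and a particle $P$ define
\begin{equation}
\eta=\frac1{16\pi^2},\qquad L=\log\frac{s}{M^2},\qquad
\ell_r^P=\ell_r(m_P^2)=\frac12\log^2\frac{-r-i0}{m_P^2}.
\end{equation}
The sign $\doteq$ means equality at the leading power of the quantity considered,
up to one-loop terms that contain no logarithm of $s$.

\subsection{Born amplitudes, spin axes and counterterms}

All momenta are outgoing, and $1,2,3,4$ label $b,g,t,W$. Let $P_s=p_3+p_4$ and
$P_u=p_2+p_3$. We omit the factor $gg_s\lambda^l/2\sqrt2$, and we omit slashes
inside spinor chains. With polarization vectors $G$ for the gluon and $X$ for the
$W$,
\begin{equation}
{\cal A}^{Born}(X)=\bar u\Big[\frac{XP_sG}{s}+\frac{G(P_u+m)X}{u-m^2}\Big]|1].
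\label{born}
\end{equation}
The amplitudes are $F_{\lambda_b\lambda_g\lambda_t\lambda_W}$, with $\lambda_b=-$.

At first order in the masses the $p_i$ are light-like. We write
$q_{ij}=\langle i|q|j]$ for any vector $q$. The symbol $(ij)$ denotes the null
vector whose slash is $|i\rangle[j|+|j]\langle i|$, so that $2q\cdot(ij)=q_{ij}$.
In the c.m.\ frame, in units $s=1$,
\begin{gather}
\an{12}=\an{34}=[21]=[43]=1,\qquad \an{13}=\an{24}=[13]=[24]=\sigma,\nonumber\\
\an{14}=\an{32}=[14]=[32]=c .
\label{spinors}
\end{gather}
The wave functions with reference momenta $p_\rho$ and $p_j$ are~\cite{Ditt,BS}
\begin{gather}
\bar u_+(\rho)=[3|+\frac{m\langle\rho|}{\an{\rho3}},\qquad
\bar u_-(\rho)=\langle3|+\frac{m[\rho|}{[\rho3]},\qquad
\epsilon_+(j)=\frac{\sqrt2\,(j4)}{\an{j4}},\qquad
\epsilon_-(j)=\frac{\sqrt2\,(4j)}{[4j]},\nonumber\\
\epsilon_0=-\frac{p_4}{M}+w(3),\qquad w(j)=\frac{2M\,(3j)}{(p_4)_{3j}} .
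\label{wave}
\end{gather}
Helicity states have $\rho=4$ and $j=3$. The gluon has the vector
$\epsilon_{-\lambda_g}$ with $4\to2$ and any reference.

We use the background-field Feynman gauge, in which the Ward identities keep their
tree-level form~\cite{BFM}. Thus
\begin{equation}
{\cal A}(p_4)=-m\,{\cal S},\qquad
M{\cal A}(\epsilon_0)=m\,{\cal S}+M{\cal A}(w).
\label{ward}
\end{equation}
Here $m{\cal S}$ is the amplitude for the Goldstone background
$\delta H=-T^W\an{H}$, $\delta H^\dagger=\an{H}^\dagger T^W$, where $T^W$ turns
$b_L$ into $t_L$. At Born level ${\cal S}$ is Eq.~(\ref{born}) with $X=1$. We call
the two terms of $M{\cal A}(\epsilon_0)$ the Goldstone part and the vector part.
No term grows like a power of $s$.

Suppose a numerator contains $\nu$ dimensionful constants, that is, fermion masses
or cubic couplings. By dimensional analysis its number of momenta has the parity
of $\nu+1$. Lorentz indices are contracted in pairs, so its number of Dirac
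matrices has the parity of $\nu+1$ for a vector $X$, and of $\nu$ for a Goldstone
boson. Hence the six amplitudes $F_{-\lambda_g+\pm}$ and $F_{-\lambda_g-0}$ are odd
in the masses. The other six are even and have no term of order $1/\sqrt s$.
For an odd amplitude we need exactly one mass in the numerator, and the loop
integrals only at leading power.

We first compute the odd amplitudes with the following spin axes and unnormalized
vectors:
\begin{equation}
\begin{array}{c|cccccc}
\text{case}&1&2&3&4&5&6\\
&\ F_{-++-}\ &\ F_{--+-}\ &\ F_{-+++}\ &\ F_{--++}\ &\ F_{-+-0}\ &\ F_{---0}\\ \hline
G&(21)&(42)&(21)&(12)&(21)&(32)\\
X&(41)&(41)&(24)&(14)&(31)&(31)\\
\rho&4&4&2&1&1&2
\end{array}
\label{axes}
\end{equation}
In cases 5 and 6, $X$ refers to the vector part, taken with $w(1)$. With these
choices every first-order term of Eq.~(\ref{born}) vanishes separately. The only
exception is the $s$-channel Goldstone term of case~6. We define $R_1,\dots,R_6$ by
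\begin{align}
{\cal A}&\doteq\frac{mN}{su}\,\eta R_i, & N&=4[31](p_3\cdot G)(p_3\cdot X),
& i&=1,\dots,4,\nonumber\\
M{\cal A}&\doteq\frac{N}{su}\,(m^2\delta_{i6}+\eta R_i), &
N&=-2(p_4\cdot G)(p_4)_{31}, & i&=5,6.
\label{defR}
\end{align}
The helicity states are recovered from the following identities, which follow from
Eqs.~(\ref{spinors}) and~(\ref{wave}) for $s=1$:
\begin{gather}
\bar u_+(4)=\bar u_+(2)+\frac{m\sigma}{c}\langle3|,\qquad
\bar u_-(4)=\bar u_-(1)+\frac{mc}{\sigma}[3|,\qquad
w(3)=w(1)+\frac{\sqrt2M\sigma}{c}\,\epsilon_+(3),\nonumber\\
\epsilon_-(3)=\epsilon_-(1)+\frac{\sqrt2\sigma}{c}\,p_4,\qquad
\epsilon_+(3)=\epsilon_+(2)-\frac{\sqrt2c}{\sigma}\,p_4 .
\label{rot}
\end{gather}

We renormalize on shell and keep the scale of dimensional regularization fixed.
Counterterms, tadpoles and external self-energies are then constants multiplying
Born structures. They give no logarithm of $s$ and will not be needed.

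\subsection{Self-energies, vertex corrections and box diagrams}

We read the fermion line from the top quark (left) to the $b$ quark (right), and
mark the two ends of the virtual boson line by $\bu$. The diagrams without
sparticles are
\begin{equation}
\begin{array}{llll}
1:\ X\bu\bu G\qquad&2:\ G\bu\bu X\qquad&3:\ X\bu G\bu\qquad&4:\ \bu G\bu X\\
5:\ \bu X\bu G&6:\ G\bu X\bu&7:\ \bu XG\bu&8:\ \bu GX\bu\\
9:\ \bu\bu G&10:\ G\bu\bu&11:\ \bu G\bu&
\end{array}
\end{equation}
In 1--8 the boson is a vector (V) or a scalar (S). In 9--11 it emits $X$, and its
left and right halves are VV, VS, SV or SS. The boxes 7, 8 and 11 are the direct,
twisted and crossed boxes of~\cite{BMRV}.

The squark--ino loops $\wt1,\wt2,\wt5,\wt6,\wt9,\wt{10}$ have the same form as the
scalar diagrams. In $\wt3:X\bu\bu$, $\wt4:\bu\bu X$ and $\wt{11}:\bu X\bu$ the
squark emits the gluon. In $\wt7$ and $\wt8$ it emits both bosons, in the order of
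7 and 8. The squark seagull is proportional to $G\cdot X=0$.

Internal momenta flow from right to left. Those of the fermions in the loop are
$q,q',q''$, counted from the left. In 9--11 the left and right bosons carry $k$
and $k'=k+p_4$. In a squark vertex, $k$ is the squark momentum leaving that vertex.
A diagram equals $\eta$ times a coupling factor times $\int d^4q/i\pi^2$ of its
numerator over its denominators. Each fermion line contributes its momentum plus
its mass to the numerator, and a gluon on a squark contributes $2k\cdot G$.
For a string $O$, the symbol $\bu O\bu$ stands for $\gamma^\mu O\gamma_\mu$ (V),
for $-O$ (S), or for
\begin{equation}
\begin{array}{c|cccc}
&\text{VV}&\text{VS}&\text{SV}&\text{SS}\\ \hline
\text{vector}&\ (k+k')\!\cdot\! X\,\gamma^\mu O\gamma_\mu+2(XOp_4-p_4OX)\ &2XO&2OX&
\ -(k+k')\!\cdot\! X\,O\\
\text{Goldstone}&\gamma^\mu O\gamma_\mu&\ -2p_4O\ &\ -2Op_4\ &-O
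\end{array}
\label{rules}
\end{equation}
A label $(0)$, $(1)$, $(2)$ or $(P)$ means that the mass is taken from $\bar u$,
from the line $q$, from the line $q'$, or from the top propagator outside the
loop. Without a label it comes from a boson vertex or from $w$.

\subsection{Asymptotic loop integrals}
\label{sec:int}

We use Eqs.~(22), (26)--(36) and (57)--(74) of~\cite{RD}. They give all the
required tensor integrals at leading power for arbitrary masses. Their logarithmic
content is the following set of substitutions in the numerator.

In a self-energy of momentum $P$, $1\to-L$ and $q\to-LP/2$.

In a triangle with large invariant $r$, give the line between the two on-shell legs
the momentum $\alpha p_3-\beta p_j$ or $-\alpha p_1+\beta p_j$, where $j$ is the
boson leg. Then
\begin{equation}
\{1,\ \alpha,\ \beta,\ \alpha^2,\ \beta^2,\ \alpha\beta\}\to
\frac1r\{\ell_r,\ L,\ L,\ \h L,\ \h L,\ 0\}.
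\label{tri}
\end{equation}
To this one adds the ultraviolet term $q^\mu q^\nu\to-\frac14Lg^{\mu\nu}$.

In a box let $\alpha_{ij}$ be the Feynman parameter of the line between legs $i$
and $j$, with $\sum\alpha_{ij}=1$. The momenta are
\begin{align}
7:&\quad k=\alpha_{34}p_3+\alpha_{24}P_s-\alpha_{12}p_1, &
&q=p_3-k,\quad q'=P_s-k,\quad q''=-p_1-k,\nonumber\\
11:&\quad k=\alpha_{23}p_3+\alpha_{12}P_u-\alpha_{14}p_4, &
&q=p_3-k,\quad q'=P_u-k.
\label{mom}
\end{align}
Boxes 8 and $\wt{11}$ follow by $2\leftrightarrow4$. In $\wt7$ and $\wt8$ the
fermion and the bosons exchange the momenta they have in 7 and 8. Let $\alpha$ and
$\alpha'$ belong to adjacent lines, and let $r$ be the invariant of the two legs
joined by the line $\alpha$. Then
\begin{equation}
\{\alpha,\ \alpha^2,\ \alpha^3,\ \alpha\alpha',\ \alpha^2\alpha'\}\to
\frac1{rr'}\{\ell_r,\ \ell_r-2L,\ \ell_r-3L,\ L,\ \h L\},
\label{box}
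\end{equation}
where $rr'=st,\ ut,\ su$ for 7, 8, 11. A monomial containing the parameters of two
opposite lines gives zero.

Each $\ell_r$ carries the mass of the line between the two legs, which we call the
soft line. No other denominator mass affects a logarithm of $s$. All other lines
can therefore be summed over mass eigenstates by completeness, and treated in the
gauge basis. An odd amplitude violates weak isospin by a half-integer amount.
Hence $\mu$ and the soft supersymmetry-breaking parameters can enter only through
a soft line.

A soft fermion contributes only if the mass in the numerator is its own. A soft
scalar never contributes. If it ends on the gluon, then $k\cdot G=0$. Otherwise it
ends on a quark leg, where the Dirac equation costs one mass. Its other end then
costs a second mass, or gives $k\cdot X=0$, or is a Goldstone VS or SV vertex. The
last possibility leaves $\langle3|p_4P_sG|1]$ or $\langle3|GP_up_4|1]$, and both
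vanish in cases 5 and~6.

\subsection{Coupling factors}
\label{sec:coup}

For $n=\gamma,Z$ let $g_n^L,g_n^R,g_n^b$ be the couplings of $t_L,t_R,b_L$, with
$g_\gamma=eQ$ and $g_Z=g(T_3-Qs_W^2)/c_W$. Put $I_n=g_n^L-g_n^b$ and
$J_n=g_n^R-g_n^b$. We shall use
\begin{gather}
C_L=\tfrac34g^2+\tfrac1{36}g'^2,\quad C_R=\tfrac49g'^2,\quad
C_H=\tfrac34g^2+\tfrac14g'^2,\quad g_\pm^2=g^2\pm\tfrac13g'^2,\nonumber\\
\kappa_L=\sum_ng_n^Lg_n^b=C_L-g^2,\quad
\kappa_R=\sum_ng_n^Rg_n^b=\tfrac19g'^2,\quad
d=\kappa_L-\kappa_R=-\tfrac14g_+^2,\\
a_L=C_L-\kappa_R,\quad a_R=C_R-\kappa_R,\quad a_L+a_R=C_H,\quad
\Gamma=2C_L-h^2.\nonumber
\end{gather}
Also $\zeta=g_Z^L-g_Z^R=I_Z-J_Z=g/2c_W$ satisfies
\begin{equation}
\zeta I_Z=\h g^2,\qquad \zeta J_Z=\tfrac14(g^2-g'^2),\qquad
\zeta g_Z^R=-\tfrac13g'^2,\qquad \zeta g_Z^b=d .
\label{zeta}
\end{equation}

\emph{Quark loops.} The $W$ and the Goldstone boson act only on $b_L$. So in
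diagrams 1--8 the mass lies to the left of $X$, and S5--S8 are absent. A V diagram
has the product of the charges at its two ends.

For a vector $X$ and a left-handed line, VV has the factor $g_n^LI_n$ when the
bosons are $(n,W)$, and $-g_n^bI_n$ when they are $(W,n)$. Each sums to $g^2/2$.
With the mass inside the loop the factor is $g_n^RI_n$. This sums to zero, so only
terms in which $n$ is soft survive.

The mixed vertex is $-2A_\mu^a\,\phi\cdot iT^aD^\mu\hat\Phi$, where $A,\phi$ are
quantum fields and $\hat\Phi$ is the background scalar. Gauge invariance of the
Yukawa matrix gives $Y(T^a\phi)=T_R^aY(\phi)-Y(\phi)T_L^a$. The resulting factors
are
\begin{equation}
\text{VS:}\quad\sum_ng_n^RJ_n=a_R\ \ \text{or}\ \ \sum_ng_n^LJ_n=-d,\qquad
\text{SV:}\quad\sum_ng_n^bJ_n-\h g^2=-a_L .
\label{mixed}
\end{equation}
The VS factor depends on whether the vector ends on $t_R$ or on $t_L$. The term
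$-\h g^2$ is $W$ exchange.

A Goldstone boson on a boson line has the $W$ coupling multiplied by the squared
mass on its left minus that on its right. This follows from gauge covariance of
the mass matrices. For VV, SS and squarks it gives
\begin{gather}
\Delta_V=\sum_nI_n(g_n^L+g_n^b)(M_n^2-M^2)=-\tfrac13g'^2M^2,\qquad
\Delta_{\tilde q}=2\kappa_L(m^2+M^2\cos2\beta),\nonumber\\
\Delta_S^{SM}=y_t^2\big[\h(m_H^2+M_Z^2)-M^2\big],\qquad
\Delta_S^{MSSM}=y_t^2M_Z^2-(h_t^2-h_b^2)M^2 .
\end{gather}
For the last one we used the diagonal squared masses $c_\beta^2m_A^2+M^2$ of
$H_u^+$ and $c_\beta^2m_A^2+s_\beta^2M_Z^2$ of $H_u^0$, and those of $H_d$, which
follow by $s_\beta\leftrightarrow c_\beta$.

\emph{Squark--ino loops.} Scalar vertices and masses along the fermion line
alternate between the field-dependent Weyl mass matrix ${\cal M}$ and its adjoint.
Its entries are the second derivatives of the superpotential and
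${\cal M}_{ai}=\sqrt2(\phi^\dagger T^a)_i$.

Without an ino mass the loop has the factor $2C_L+h^2$ on a left-handed line and
$2C_R+2h_t^2$ on $t_R$. If the $W$ is attached to the loop, the first factor splits
into $2\kappa_L$ ($W$ on the squark) and $2g^2+h^2$ ($W$ on the ino).

With one ino mass, or one Goldstone vertex on the ino, the factor in units of $m$
is $2(T_R^a-T_L^a)T_L^a=-2a_L$ if the gaugino is at the right end. It is
$-2T_R^a(T_R^a-T_L^a)=-2a_R$ if the gaugino is at the left end. The total is
$-2C_H$. Inserting $T^W$ on each line in turn gives
\begin{align}
\text{$W$ on the squark:}&\quad -2d=\h g^2[W^3]+\tfrac16g'^2[B],\nonumber\\
\text{$W$ on the ino, left of the mass:}&\quad +2d=-\h g^2[W^3]-\tfrac16g'^2[B],
\label{ino1}\\
\text{$W$ on the ino, right of the mass:}&\quad
-2(g^2+a_R)=-g^2[W^3]-\tfrac23g'^2[B]-g^2[W].\nonumber
\end{align}
The symbols in brackets equal one. They record which gaugino the mass term joins
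to $\wt H_u$.

Finally, the ino may carry both the Goldstone vertex and a mass. With the mass on
the left the factor is
$4T_L^aT_L^b\,H^\dagger T^aT^b\delta H+2Y(T^aH)^\dagger Y(T^a\delta H)$, evaluated
at $H=\an{H}$, and only $H_u$ contributes. With the mass on the right it is
$4T_L^aT_L^b\,\delta H^\dagger T^aT^bH$, and only $H_d$ contributes. These are
\begin{align}
\Delta_u&=M^2s_\beta^2\big(g^2[W^3]-\tfrac13g'^2[B]+g_-^2[W]\big)
-\h m^2\big(g^2[W^3]-g'^2[B]\big),\nonumber\\
\Delta_d&=-M^2c_\beta^2\big(g^2[W^3]+\tfrac13g'^2[B]+g_+^2[W]\big).
\label{ino2}
\end{align}
When the ino that carries the mass is soft, the sum over eigenstates replaces
$[a]\,\ell_r$ by
\begin{equation}
\wt\ell_r^{\,a}=
\frac{\big({\cal M}\,\ell_r({\cal M}^2)\big)_{a\wt H}}{{\cal M}_{a\wt H}},
\qquad a=B,\ W^3,\ W .
\label{ltilde}
\end{equation}
Here ${\cal M}$ is the full symmetric ino mass matrix, including $\mu$, $M_1$ and
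$M_2$. The higgsino $\wt H$ is $\wt H_d$ in $\Delta_d$ and $\wt H_u$ elsewhere.

\section{Sudakov expansion of the scattering amplitudes}
\label{sec:sud}

At leading power the known result~\cite{DP,BMRV} is, in our notation,
\begin{equation}
F_{----}\doteq\frac2c(1+\eta\delta_T),\quad
F_{-+-+}\doteq2c(1+\eta\delta_T),\quad
F_{-++0}\doteq\frac{\sqrt2m\sigma^2}{Mc}(1+\eta\delta_0),
\label{lead}
\end{equation}
\begin{align}
\delta_T&=-2\sum_n\big[g_n^Lg_n^b\ell_t^n+I_n(g_n^L\ell_s^n-g_n^b\ell_u^n)\big]
-g^2(\ell_s^W+\ell_u^W)+b_TL,\nonumber\\
\delta_0&=-2\sum_n\big[g_n^Rg_n^b\ell_t^n+J_n(g_n^R\ell_s^n-g_n^b\ell_u^n)\big]
-g^2\ell_u^W+b_0L .
\end{align}
In the SM $b_T=3C_L-\h y_t^2$ and $b_0=2C_H$. In the MSSM $b_T=\Gamma$ and $b_0=0$.
The other three even amplitudes have neither a Born term nor a logarithm at order
$s^0$.

For the six odd amplitudes we shall show that
\begin{align}
F_{-++-}&\doteq-\frac{2m}{\sqrt s}\,\frac{\sigma^3}{c^2}
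\big[1+\eta(\delta_0+R_1)\big],\nonumber\\
F_{--+-}&\doteq-\frac{2m}{\sqrt s}\,\frac{\sigma}{c^2}\,\eta R_2,\nonumber\\
F_{-+++}&\doteq\frac{2m}{\sqrt s}\,\sigma
\big[2+\eta(\delta_T+\delta_0+R_3)\big],\nonumber\\
F_{--++}&\doteq0,\label{main}\\
F_{-+-0}&\doteq\frac{\sqrt2\,\sigma}{M\sqrt s}
\big[m^2(1+\eta\delta_0)+2M^2(1+\eta\delta_T)+\eta R_5\big],\nonumber\\
F_{---0}&\doteq\frac{\sqrt2\,\sigma}{M\sqrt s\,c^2}\big[m^2+\eta R_6\big].\nonumber
\end{align}
The new double logarithms are
\begin{align}
\Xi&=\frac ut\,\ell_s^\tp+\frac st\,(\ell_t^\tp+\ell_u^\tp), &
\Lambda_0&=\h(g^2-g'^2)\ell_s^Z,\nonumber\\
\Lambda_1&=\tfrac23g'^2\ell_s^Z+\tfrac29g'^2\,\Xi, &
\Lambda_2&=\h g_+^2\,\frac ut\,\ell_t^Z,\nonumber\\
\Lambda_3&=\h g_+^2\Big(\frac st\ell_t^Z+\frac su\ell_u^Z\Big)
+(g^2+\tfrac23g'^2)\ell_s^Z+g^2\ell_s^W, &
\Lambda_-&=g_-^2(\ell_s^Z+\ell_s^W),\nonumber\\
\Lambda_6&=\h g_+^2(\ell_t^Z-\ell_s^\tp-\ell_u^\tp)+2\kappa_L\Xi-\Lambda_0, &
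\Lambda_+&=g_+^2(\ell_u^Z+\ell_u^W).
\end{align}
In the SM,
\begin{align}
R_1&=\Lambda_1+\big[\tfrac34g^2-\tfrac5{12}g'^2-\h y_t^2\big]L,\nonumber\\
R_2&=\Lambda_2+\Big[\kappa_L\frac{u-s}{t}-\h(g^2+g'^2-y_t^2)\Big]L,\nonumber\\
R_3&=\Lambda_3+\Big[\kappa_L\frac{s-u}{t}+2C_H\frac su-4g^2-g'^2-\h y_t^2\Big]L,
\label{SM}\\
R_5&=M^2\Lambda_--m^2\Lambda_0+\Big[m^2(2C_L-y_t^2)\frac su
-m^2(2g^2+\tfrac49g'^2)-M^2(\tfrac72g^2-\tfrac{11}{18}g'^2)-\Delta_S^{SM}\Big]L,
\nonumber\\
R_6&=m^2(\delta_0+\Lambda_6)-M^2\Lambda_+
+\big[2m^2\kappa_L+M^2(\tfrac72g^2+\tfrac{13}{18}g'^2)-\Delta_S^{SM}\big]L.\nonumber
\end{align}
In the MSSM,
\begin{align}
R_1&=\Lambda_1+\Gamma L,\qquad R_2=\Lambda_2-\wt\Lambda_2,\qquad
R_3=\Lambda_3-\wt\Lambda_3,\nonumber\\
R_5&=M^2(\Lambda_--s_\beta^2\wt\Lambda_-)-m^2(\Lambda_0-\wt\Lambda_0)
-2M^2c_\beta^2\,\Gamma L,\label{MSSM}\\
R_6&=m^2(\delta_0+\Lambda_6)-M^2(\Lambda_+-c_\beta^2\wt\Lambda_+)
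+2M^2s_\beta^2\,\Gamma L .\nonumber
\end{align}
The tilde denotes the replacements $g^2\ell^Z\to g^2\wt\ell^{\,W^3}$,
$g'^2\ell^Z\to g'^2\wt\ell^{\,B}$ and $\ell^W\to\wt\ell^{\,W}$. The higgsino in
Eq.~(\ref{ltilde}) is $\wt H_d$ for $\wt\Lambda_+$ and $\wt H_u$ otherwise.

The form of Eq.~(\ref{main}) follows from Eqs.~(\ref{ward})--(\ref{rot}) and
(\ref{lead}). For $s=1$ the change of spin axes adds
\begin{equation}
-\frac{\sqrt2M\sigma}{c}F_{-++0},\qquad
\frac{m\sigma}{c}F_{-+-+}+\frac{\sqrt2Mc}{\sigma}F_{-++0},\qquad
\frac{mc}{\sigma}F_{-++0}+\frac{\sqrt2M\sigma}{c}F_{-+-+}
\end{equation}
in cases 1, 3 and 5 respectively. In cases 2, 4 and 6 it adds only amplitudes
without logarithms. It remains to compute the $R_i$.

Tables~\ref{t1}--\ref{t6} list the contributing diagrams. Each numerator comes
from Eq.~(\ref{rules}), with $\gamma^\mu O\gamma_\mu=-2O^{\rm reversed}$ for an odd
string and the Fierz identity
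$[i|\gamma^\mu|j\rangle\langle k|\gamma_\mu|l]=2[il]\an{kj}$ for an even one.
Numerators labeled $(0)$ are to be divided by $\an{\rho3}$ in cases 1--4 and by
$[\rho3]$ in cases 5 and 6. The \emph{value} of a row is its integral, including
any propagator outside the loop, in units of $N/su$. Then $R_i$ is the sum of value
times coupling. An $\ell$ without superscript belongs to a vector boson, or to an
ino in a sparticle row. In VV rows $\ell_s$ belongs to the left boson and $\ell_u$
to the right one.

In cases 1--5 the self-energies and the ultraviolet terms drop out, because they
are proportional to Born structures. Every other combination that is not listed has
a vanishing coupling, or a numerator that vanishes on the momenta of
Section~\ref{sec:int}, or only monomials that give zero.

As an example, take VS11 in case 3. Its numerator is
$2[3|XqGq'|1]=2[34]\,q_{21}q'_{21}$. Eq.~(\ref{mom}) gives
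$q_{21}=q'_{21}=\alpha_{34}(p_3)_{21}$, so the numerator is $2N\alpha_{34}^2$. By
Eq.~(\ref{box}) the value is $2(\ell_s-2L)$.

\subsection{Transverse $W$}

\begin{table}[ht]
\caption{Case 1. In the row with coupling $g_n^RI_n$, terms independent of $n$ are
omitted.}
\label{t1}
\small
\begin{tabular}{l|l|c|c}
diagram&numerator&value&coupling\\ \hline
V7(0)&$-2q''_{41}q''_{21}q_{41}$&$-\frac utL$&$\kappa_L$\\
V8(0)&$-2q''_{41}q''_{41}q_{21}$&$-\frac stL$&$\kappa_L$\\
V7(1)&$2[31]q''_{21}q''_{41}$&$2\frac ut(\ell_s^\tp-L)$&$\kappa_R$\\
V8(1)&$2[31]q''_{21}q''_{41}$&$2\frac st(\ell_u^\tp-L)$&$\kappa_R$\\
V8(2)&$2[31]\an{24}[1|q''q|1]$&$2\frac st\ell_t^\tp$&$\kappa_R$\\
VV11(0)&$-2k_{41}q'_{41}q_{21}$&$L$&$g^2$\\
VV11(1+2)&$4[31]k_{41}q_{21}-2N$&$-2\ell_s$&$g_n^RI_n$\\
VS11&$2[31]q_{41}q_{21}$&$2(\ell_s-L)$&$a_R$\\
SS11(0)&$-k_{41}q_{41}q_{21}$&$-\h L$&$h^2$\\ \hline
$\wt7(0)+\wt8(0)$&$-k_{21}k_{41}q_{41}$&$-\h L$&$2\kappa_L$\\
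$\wt7(1)+\wt8(1)$&$-[31]k_{21}k_{41}$&$-L$&$-2d$\\
$\wt{11}(0)$&$-k_{21}q_{41}q_{41}$&$-\h L$&$2g^2+h^2$\\
$\wt{11}(1)$&$-[31]k_{21}q_{41}$&$-L$&$-2(g^2+a_R)$
\end{tabular}
\end{table}

In case 1 (Table~\ref{t1}) the soft top gives $2\kappa_R\Xi$. The coefficient of
$\ell_s^n$ is $2g_n^R(J_n-I_n)$, which is zero for the photon and $\frac23g'^2$ for
the $Z$. Together these form $\Lambda_1$. The single logarithms of the upper and
lower parts of the table have the coefficients
\begin{equation}
C_L-\h h^2+2(\kappa_R-a_R),\qquad C_L-\h h^2-2(\kappa_R-a_R).
\end{equation}
The first is the SM result, and their sum is $\Gamma$.

\begin{table}[ht]
\caption{Cases 2--4 without sparticles. Here $G=(zx)$, $X=(zy)$, $\rho=z$,
$q_j\equiv\langle z|q|j]$ and $\{pq\}\equiv\langle z|pq|z\rangle$. Blank entries
vanish. In the rows with coupling $g_n^RI_n$, terms independent of $n$ are omitted.}
\label{t2}
\footnotesize
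\begin{tabular}{l|l|c|c|c|c}
diagram&numerator&case 2&case 3&case 4&coupl.\\ \hline
V4(0)&$-2q_x\{qP_u\}[y1]$&&&$-\frac stL$&$C_L$\\
V4(1+2)&$4q_x(P_u)_3[y1]$&&&$4\frac stL$&$\kappa_R$\\
V4($P$)&$-2q_xq'_3[y1]$&&&$-2\frac stL$&$C_R$\\
S4(0)&$-q_x\{q'P_u\}[y1]$&&&$\frac s{2t}L$&$h^2$\\ \hline
V5(0)&$-2q_y\{qP_s\}[x1]$&&&$-\frac utL$&$\kappa_L$\\
V6($P$)&$-2[3x]q_yq_1$&&$-2\frac suL$&&$\kappa_L$\\
V7(0)&$-2q''_xq_yq_1$&$\frac ut(3L-2\ell_t)$&$\frac utL$&$\frac utL$&$\kappa_L$\\
V8(0)&$-2q''_yq_xq_1$&$\frac stL$&$\frac st(3L-2\ell_t)$&$\frac stL$&$\kappa_L$\\ \hline
V5(1)&$2q_y(P_s)_3[x1]$&&&$2\frac utL$&$\kappa_R$\\
V6(1)&$2[3x]q_y(P_u)_1$&&$2\frac suL$&&$\kappa_R$\\
V7(1)&$2[31]q''_xq_y$&$2\frac ut(\ell_t-L)$&$-2\frac utL$&$-2\frac utL$&$\kappa_R$\\
V8(1)&$2[31]q''_yq_x$&$-2\frac stL$&$2\frac st(\ell_t-L)$&$-2\frac stL$&$\kappa_R$\\ \hline
VV9(0)&$-2[x1](k_y\{qP_s\}+(P_s)_y\{p_4q\})$&&&$\frac ut(2\ell_s-3L)$&$g^2$\\
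VV10($P$)&$-2[3x](k_yq_1+\{p_4q\}[y1])$&&$2\frac su(\ell_u-L)$&&$g^2$\\
VV11(0)&$-2q_x(k_yq_1+\{p_4q\}[y1])$&$-L$&$2\ell_s-3L$&$2\frac ut(L-\ell_s)-L$&$g^2$\\ \hline
VV9(1)&$-4[x1](p_4)_3\,q_y$&&&$-4\frac ut\ell_s$&$g_n^RI_n$\\
VV11(1+2)&$2q_x(2k_y[31]-(p_4)_3[y1]+(p_4)_1[3y])$&&$-4\ell_s$&$4\frac ut\ell_s$&$g_n^RI_n$\\ \hline
VS9&$2[3y]\{qP_s\}[x1]$&&&$2\frac ut(\ell_s-2L)$&$a_R$\\
VS10&$2[3x](P_u)_yq_1$&&$2\frac suL$&&$a_R$\\
VS11&$2[3y]q_xq'_1$&$-2L$&$2(\ell_s-2L)$&$2\frac ut(2L-\ell_s)+2\frac stL$&$a_R$\\ \hline
SV9&$2q_3(P_s)_y[x1]$&&&$2\frac utL$&$-a_L$\\
SV10&$2[3x]\{P_uq\}[y1]$&&$2\frac su(\ell_u-2L)$&&$-a_L$\\
SV11&$2q_3q_x[y1]$&&$2L$&$-2\frac utL$&$-a_L$\\ \hline
SS9(0)&$-k_y\{qP_s\}[x1]$&&&$-\frac u{2t}L$&$h^2$\\
SS11(0)&$-k_yq_xq'_1$&$\h L$&$-\h L$&$\frac{u-s}{2t}L$&$h^2$
\end{tabular}
\end{table}

Cases 2--4 share their numerators (Table~\ref{t2}). The terms in $\ell_t^n$ and
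$\ell_u^n$ carry the factor $2g_n^b(J_n-I_n)$. By Eq.~(\ref{zeta}) this is zero for
the photon and $\h g_+^2$ for the $Z$. The terms in $\ell_u^W$ cancel between VV10
and SV10. In case 3 the coefficient of $\ell_s^W$ is $g^2$, and that of $\ell_s^n$ is
\begin{equation}
2g_n^LI_n-4g_n^RI_n+2g_n^RJ_n=2(I_n-J_n)(I_n-g_n^R).
\end{equation}
This gives $\Lambda_2$ and $\Lambda_3$. The single logarithms of the first two
columns add up to
\begin{align}
\text{case 2:}&\quad \kappa_L\frac{u-s}t-2d-g^2-2a_R+\h h^2,\nonumber\\
\text{case 3:}&\quad \kappa_L\frac{s-u}t+2C_H\frac su-4C_H-g^2-\h h^2,
\end{align}
as stated in Eq.~(\ref{SM}). The third column adds up to
$\frac stL(-C_L+\kappa_L+g^2+2\kappa_R-2C_R+2a_R)=0$, so $R_4=0$.

\begin{table}[ht]
\caption{Cases 2--4, sparticle loops, in the notation of Table~\ref{t2}. The last
column gives the sum of the values in the row.}
\label{t3}
\footnotesize
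\begin{tabular}{l|l|c|c}
diagrams&numerators&coupling&value\\ \hline
$\wt4(0)$&$-k_x\{qP_u\}[y1]$&$2C_L+h^2$&$\h$V4(0)\\
$\wt4(1)$&$-k_x(P_u)_3[y1]$&$-2C_H$&V4(0)\\
$\wt9(0);\ \wt7,\wt8(0)$&$-k_y\{qP_s\}[x1];\ -k_xk_yq_1$&$2\kappa_L$&$-\h(U_L+U_R)$\\
$\wt9(1);\ \wt{10}(1);\ \wt7,\wt8(1)$&
$-k_y(P_s)_3[x1];\ -[3x]k_y(P_u)_1;\ -[31]k_xk_y$&$-2d$&$-\h U_R$\\
$\wt5(0);\ \wt{11}(0)$&$-q_y\{q'P_s\}[x1];\ -k_xq_yq'_1$&$2g^2+h^2$&$-U_{SS}$\\
$\wt5(1);\ \wt6(1);\ \wt{11}(1)$&
$-[3y]\{q'P_s\}[x1];\ -[3x](P_u)_yq'_1;\ -[3y]k_xq'_1$&$-2(g^2+a_R)$&$\h U_{VS}$\\
$\wt5(2);\ \wt6(2);\ \wt{11}(2)$&
$-q_3(P_s)_y[x1];\ -[3x]\{P_uq\}[y1];\ -k_xq_3[y1]$&$2d$&$\h U_{SV}$
\end{tabular}
\end{table}

For the sparticles, let $U_L,U_R,U_{VV},U_{VS},U_{SV},U_{SS}$ be the sums of the
values in the blocks of Table~\ref{t2} whose common couplings are
$\kappa_L,\kappa_R,g^2,a_R,-a_L,h^2$. The sparticle values are multiples of these
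sums (Table~\ref{t3}). Ignore for the moment which mass each $\ell_r$ carries. The
first two rows of Table~\ref{t3} then cancel the first block of Table~\ref{t2},
and the next two cancel $\kappa_LU_L+\kappa_RU_R$. What remains of both tables is
\begin{equation}
g^2\,(U_{VV}-U_{VS}-U_{SV}-2U_{SS}),
\end{equation}
which vanishes in each column. So no explicit $L$ survives. Restoring the masses
with Eqs.~(\ref{ino1}) and (\ref{ltilde}) gives $R_i=\Lambda_i-\wt\Lambda_i$ for
$i=2,3$, and $R_4=0$.

\subsection{Longitudinal $W$}

\begin{table}[ht]
\caption{Case 5. Rows marked $w$ belong to the vector part, and their numerators
are to be divided by $(p_4)_{31}$.}
\label{t5}
\small
\begin{tabular}{l|l|c|c}
diagram&numerator&value&coupling\\ \hline
$w$: V7+V8&$-2q''_{31}q'_{21}q_{31};\ -2q''_{31}q'_{31}q_{21}$&$-L$&$2M^2\kappa_L$\\
$w$: VV11&$-(k+k')_{31}q'_{31}q_{21}$&$\ell_s-2L$&$2M^2g^2$\\
V4(0)&$-2q_{21}[1|qP_u|1]$&$\frac suL$&$m^2C_R$\\
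V4(1+2)&$4q_{21}(P_u)_{31}$&$-4\frac suL$&$m^2\kappa_R$\\
V4($P$)&$-2q_{21}q'_{31}$&$2\frac suL$&$m^2C_L$\\
S4(0)&$-q_{21}[1|q'P_u|1]$&$-\frac s{2u}L$&$2m^2h_t^2$\\
V7(1)+V8(2)&$-2q''_{31}q'_{21}$&$2L$&$m^2\kappa_L$\\
VS11(0)&$-2q_{21}[1|p_4q|1]$&$2(\ell_s-L)$&$m^2a_R$\\
VS11(1)&$-2q_{21}(p_4)_{31}$&$-2\ell_s$&$-m^2d$\\
SV11(0)&$-2q_{21}[1|q'p_4|1]$&$2L$&$-m^2a_L$\\
VV11&$-2q_{21}q'_{31}$&$2(\ell_s-L)$&$\Delta_V$\\
SS11&$-q_{21}q_{31}$&$-L$&$\Delta_S$\\ \hline
$w$: $\wt{11}$&$-k_{21}q_{31}q'_{31}$&$\h L$&$2M^2(2g^2+h^2)$\\
$\wt4(0)$&$-k_{21}[1|qP_u|1]$&$\frac s{2u}L$&$2m^2(C_R+h_t^2)$\\
$\wt4(1)$&$-k_{21}(P_u)_{31}$&$\frac suL$&$-2m^2C_H$\\
$\wt7+\wt8$&$-k_{21}q_{31}$&$-L$&$\Delta_{\tilde q}$\\
$\wt{11}(0)$&$-k_{21}[1|qp_4|1]$&$-L$&$-2m^2C_H$\\
$\wt{11}(1)$&$-k_{21}q'_{31}$&$L-\ell_s$&$\Delta_u$\\
$\wt{11}(2)$&$-k_{21}q_{31}$&$L$&$\Delta_d$
\end{tabular}
\end{table}

In case 5 (Table~\ref{t5}) the two VV rows give the double logarithms
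\begin{equation}
2\sum_nI_n\big[g_n^LM_n^2\,\ell_s^n-g_n^b(2M^2-M_n^2)\,\ell_s^W\big]=M^2\Lambda_- .
\end{equation}
The VS rows give $-2m^2\zeta J_Z\ell_s^Z=-m^2\Lambda_0$. By Eq.~(\ref{ino2}) the
soft inos give $-M^2s_\beta^2\wt\Lambda_-+m^2\wt\Lambda_0$. The single logarithms
of the upper and lower parts have the coefficients
\begin{gather}
m^2(2C_L-h_t^2)\frac su-2m^2(C_H-\kappa_L)-M^2(4g^2+2\kappa_L)-2\Delta_V-\Delta_S,
\nonumber\\
-m^2(2C_L-h_t^2)\frac su+2m^2C_H+M^2(2g^2+h^2)-\Delta_{\tilde q}+\Delta_u+\Delta_d,
\end{gather}
where we used $C_R=4\kappa_R$. The first line is the SM result. In the MSSM,
\begin{equation}
\Delta_u+\Delta_d-\Delta_{\tilde q}-\Delta_S=
2\Delta_V-2m^2\kappa_L+M^2\big(h_t^2-h_b^2-2y_t^2-2C_L\cos2\beta\big).
\label{sumD}
\end{equation}
The two lines therefore add up to $-2M^2c_\beta^2(2C_L-h_t^2)$. This equals
$-2M^2c_\beta^2\Gamma$, since $h_bc_\beta$ is neglected.

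\begin{table}[ht]
\caption{Case 6, with the conventions of Table~\ref{t5}.}
\label{t6}
\small
\begin{tabular}{l|l|c|c}
diagram&numerator&value&coupling\\ \hline
$w$: V7+V8&$-2q''_{32}q'_{31}q_{31};\ -2q''_{31}q'_{32}q_{31}$&$L$&$2M^2\kappa_L$\\
$w$: VV11&$-(k+k')_{31}q_{32}q_{31}$&$2L-\ell_u$&$2M^2g^2$\\
V5(0)&$4\,q\!\cdot\! q'\,(p_4)_{32}[21]$&$-2L$&$m^2\kappa_R$\\
V7(0)&$2[21][2|q'qq'|3\rangle$&$2\frac st\ell_t+2L$&$m^2\kappa_R$\\
V8(0)&$2[21]\langle3|q'q''q'|2]$&$-2\frac st\ell_t$&$m^2\kappa_R$\\
V7(1)&$-2q''_{32}q'_{31}$&$2\frac ut(\ell_t+\ell_s^\tp-L)$&$m^2\kappa_L$\\
V8(1)&$-2\langle3|q''q'|3\rangle[21]$&$2\frac st(\ell_t+\ell_u^\tp)$&$m^2\kappa_L$\\
V8(2)&$-2q''_{32}q_{31}$&$2\frac st(\ell_t^\tp-L)$&$m^2\kappa_L$\\
VS9(0)&$-2[2|p_4qp_4|3\rangle[21]$&$2(L-\ell_s)$&$m^2a_R$\\
VS11(0)&$-2[2|p_4q|2]q'_{31}$&$2\ell_s$&$m^2a_R$\\
VS11(1)&$-2(p_4)_{32}q'_{31}$&$-2(\ell_s+\ell_u^\tp)$&$-m^2d$\\
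VS11(2)&$-2\langle3|p_4q|3\rangle[21]$&$-2\ell_s^\tp$&$-m^2d$\\
SV11(0)&$-2q_{32}[2|q'p_4|1]$&$2(\ell_u-L)$&$-m^2a_L$\\
VV11&$-2q_{32}q_{31}$&$2(\ell_u-L)$&$\Delta_V$\\
SS11&$-q_{32}q'_{31}$&$-L$&$\Delta_S$\\ \hline
$w$: $\wt{11}$&$-k_{32}q_{31}q'_{31}$&$-\h L$&$2M^2(2g^2+h^2)$\\
$\wt5(0)$&$-[2|qq'p_4|3\rangle[21]$&$L$&$-2m^2C_H$\\
$\wt7+\wt8$&$-k_{32}q_{31}$&$-L$&$\Delta_{\tilde q}$\\
$\wt{11}(1)$&$-k_{32}q'_{31}$&$L$&$\Delta_u$\\
$\wt{11}(2)$&$-k_{32}q_{31}$&$L-\ell_u$&$\Delta_d$
\end{tabular}
\end{table}

In case 6 (Table~\ref{t6}) we have $\bar uG=0$, which removes diagrams 2, 6 and 10.
The self-energies V1, S1 and $\wt1$ have the values $L$, $\h L$ and $\h L$. They
cancel against the ultraviolet terms of V3, S3 and $\wt3$, and these pairs are not
listed. The values of V5(0) and $\wt5(0)$ include the ultraviolet terms $-4L$ and
$L$. The double logarithms of the two VV rows are
\begin{equation}
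2\sum_nI_n\big[g_n^bM_n^2\,\ell_u^n-g_n^L(2M^2-M_n^2)\,\ell_u^W\big]=-M^2\Lambda_+ ,
\end{equation}
and the soft inos give $M^2c_\beta^2\wt\Lambda_+$. The remaining double logarithms
are $m^2$ times
\begin{equation}
-2\sum_n\big[g_n^Lg_n^b\ell_t^n+J_n(g_n^L\ell_s^n-g_n^b\ell_u^n)\big]-g^2\ell_u^W
+2\kappa_L\Xi+2d(\ell_s^\tp+\ell_u^\tp)=\delta_0-b_0L+\Lambda_6 .
\end{equation}
The single logarithms of the upper and lower parts have the coefficients
\begin{gather}
2m^2(C_H+\kappa_L)+M^2(4g^2+2\kappa_L)-2\Delta_V-\Delta_S,\nonumber\\
-2m^2C_H-M^2(2g^2+h^2)-\Delta_{\tilde q}+\Delta_u+\Delta_d .
\end{gather}
The first line gives the SM result, with $2C_H=b_0$. By Eq.~(\ref{sumD}) the two
lines add up to $2M^2s_\beta^2\Gamma$. This completes the derivation of
Eqs.~(\ref{main})--(\ref{MSSM}).

\subsection{Cancellation of IR divergences and other tests}

None of the following properties was imposed in the calculation.

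\begin{enumerate}
\item[(a)] The photon mass cancels from $R_1,\dots,R_5$ and from
$R_6-m^2\delta_0$. It enters $\delta_T$ and $\delta_0$ through the same eikonal
term. Every amplitude in Eq.~(\ref{main}) therefore has the infrared divergence of
its Born term multiplied by the universal factor, and real soft emission cancels it.

\item[(b)] In Table~\ref{t2}, setting $x=2$ in case 3 makes $G$ proportional to
$p_2$. Setting $y=4$ in case 2 makes $X$ proportional to $p_4$, with a helicity
configuration for which ${\cal S}$ has no logarithms. In both cases the sum must
vanish, and it does. These cancellations tie together the V, VV, VS and SV
diagrams. The vanishing of $R_4$ is a further test of the same kind.

\item[(c)] In the MSSM the magnetic part of the $ttg$ vertex cancels between
diagrams 4 and $\wt4$ in cases 4 and 5, as expected from the theorem of Ferrara
and Remiddi~\cite{FR}. All explicit single logarithms of Eq.~(\ref{MSSM}) combine
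into $\Gamma$, which is proportional to the anomalous dimension of the quark
doublet superfield. The cancellation in cases 2--4 is the pattern suggested by
supersymmetric Ward identities for massive particles with a common spin
axis~\cite{BS}.
\end{enumerate}

\section{Physical predictions}
\label{sec:phys}

\subsection{Polarized rates}

The rates for $t_RW_T$ and $t_LW_0$ involve only odd amplitudes, so
Eq.~(\ref{main}) gives all their one-loop logarithms at leading power. To display
the largest term, set every $\ell$ and $\wt\ell$ equal to $\h L^2$ and write
$F=F^{Born}(1-\eta KL^2+\dots)$. Table~\ref{tK} compares $K$ with the value that
the leading-power rule would give, namely half the sum of the external Casimir
operators.

\begin{table}[ht]
\caption{The double-logarithmic coefficient $K$.}
\label{tK}
\footnotesize
\begin{tabular}{c|c|c|c}
&SM&MSSM minus SM&Casimir rule\\ \hline
$F_{-++-}$&$\frac34g^2+\frac5{36}g'^2+\frac{g'^2}{9\sigma^2}$&$0$&
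$\frac{11}8g^2+\frac{17}{72}g'^2$\\
$F_{-+++}$&$C_L+\frac{g_+^2}{2\sin^2\theta}$&$-\h g_+^2\cot^2\theta$&
$\frac{11}8g^2+\frac{17}{72}g'^2$\\
$F_{-+-0}$&$\frac{m^2(g^2+g'^2/9)+M^2(5g^2/2+7g'^2/18)}{m^2+2M^2}$&
$\frac{M^2s_\beta^2g_-^2-m^2(g^2-g'^2)/4}{m^2+2M^2}$&
$\frac98g^2+\frac{11}{72}g'^2$\\
$F_{---0}$&$g^2+\frac29g'^2+\frac{\kappa_L}{\sigma^2}+\frac{M^2}{m^2}g_+^2$&
$-\frac{M^2}{m^2}c_\beta^2g_+^2$&$\frac98g^2+\frac{11}{72}g'^2$
\end{tabular}
\end{table}

\begin{enumerate}
\item[a)] The Casimir rule fails for all four amplitudes that have a Born term at
this order. For $g^2=0.42$, $g'^2=0.12$, $M^2/m^2=0.216$ and $\theta=\pi/2$, the SM
values are $K=0.36$ for $F_{-++-}$ and $K=0.34$ for $F_{---0}$. The rule would give
$0.61$ and $0.49$.

\item[b)] $F_{--+-}$ has no Born term, yet in the SM it behaves as
$\alpha\,mL^2/\sqrt s$. No multiplicative correction can reproduce it. In the MSSM
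the soft neutralinos cancel this double logarithm. They leave a single logarithm
whose coefficient depends on the neutralino masses and mixings.

\item[c)] The genuine supersymmetric effect is double-logarithmic in four of the
six amplitudes. Its coefficient is independent of the sparticle masses. For the
longitudinal $W$ it depends on $\tan\beta$.
\end{enumerate}

\subsection{Transverse top polarization}

The odd amplitudes enter linearly in
\begin{equation}
{\cal P}=\frac{2\sum_{\lambda_g,\lambda_W}
F_{-\lambda_g+\lambda_W}F^*_{-\lambda_g-\lambda_W}}{\sum|F|^2}.
\end{equation}
Up to the orientation of the axes, ${\rm Re}\,{\cal P}$ is the transverse top
polarization in the scattering plane, and ${\rm Im}\,{\cal P}$ is the polarization
normal to it. The denominator follows from Eq.~(\ref{lead}). By Eq.~(\ref{main})
the sum in the numerator is $m/\sqrt s$ times
\begin{multline}
4\sigma c\big[2+\eta(\delta_T+2\delta_T^*+\delta_0+R_3)\big]
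-\frac{4\sigma}{c^3}\,\eta R_2\\
+\frac{2\sigma^3}{M^2c}\Big[m^2(1+2\eta\,{\rm Re}\,\delta_0)
+2M^2(1+\eta\delta_0+\eta\delta_T^*)+\eta R_5^*\Big].
\end{multline}
The normal polarization vanishes at Born level. At one loop its logarithmic part
comes from ${\rm Im}\,\ell_s\doteq-\pi L$, and the photon phase cancels. We obtain
\begin{equation}
{\rm Im}\,{\cal P}\doteq-\frac{L}{16\pi}\,\frac{m}{\sqrt s}\;
\frac{\sigma c\;Q}{1+c^4+m^2\sigma^4/2M^2},
\end{equation}
\begin{equation}
Q^{SM}=8g^2c^2+\Big[2g_-^2+\frac{m^2}{2M^2}(g^2-g'^2)\Big]\sigma^2,\qquad
Q^{MSSM}=2g_-^2\big[2c^2+(1+s_\beta^2)\sigma^2\big].
\end{equation}
For the parameters above and $\sqrt s=1$~TeV, the SM logarithm amounts to about
one percent. This is the electroweak contribution at parton level; QCD phases
would have to be added in a comparison with data.

\section{Conclusions}

We have extended the one-loop electroweak Sudakov expansion of $bg\to tW^-$ to
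order $1/\sqrt s$ for all helicities. This covers the two amplitudes that
Ref.~\cite{BMRV} identified as an obstacle to the asymptotic description. Their
coefficients are short expressions in the couplings, the masses and the scattering
angle. They include double logarithms from soft top quarks and, in the MSSM, from
soft charginos and neutralinos.

The result has three limitations. First, $s$, $|t|$ and $|u|$ must exceed all
squared masses. The extreme backward region is therefore excluded, and the MSSM
formulas apply only above the sparticle masses. Second, the non-logarithmic terms
have not been computed, and no numerical comparison with the full calculation
of~\cite{BMRV} has been made. Third, the unpolarized cross section at relative
order $m^2/s$ also needs the second-order terms of the even amplitudes, which are
not derived here.

\begin{thebibliography}{99}
\bibitem{BMRV} M.~Beccaria, G.~Macorini, F.~M.~Renard and C.~Verzegnassi,
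Phys.\ Rev.\ D {\bf 73}, 093001 (2006), hep-ph/0601175.
\bibitem{hard} M.~Beccaria, C.~M.~Carloni Calame, G.~Macorini, G.~Montagna,
F.~Piccinini, F.~M.~Renard and C.~Verzegnassi, arXiv:0705.3101.
\bibitem{BRV} M.~Beccaria, F.~M.~Renard and C.~Verzegnassi, hep-ph/0410089.
\bibitem{DP} A.~Denner and S.~Pozzorini, hep-ph/0010201 and hep-ph/0104127.
\bibitem{PZ} D.~Pagani and M.~Zaro, JHEP {\bf 02} (2022) 161, arXiv:2110.03714.
\bibitem{LM1} J.~M.~Lindert and L.~Mai, arXiv:2312.07927.
\bibitem{LM2} J.~M.~Lindert and L.~Mai, arXiv:2604.14320, and references therein.
\bibitem{simple} G.~J.~Gounaris and F.~M.~Renard, arXiv:1106.2707.
\bibitem{SMEFT1} H.~El Faham, K.~Mimasu, D.~Pagani, C.~Severi, E.~Vryonidou and
M.~Zaro, arXiv:2412.16076.
\bibitem{SMEFT2} G.~Coloretti, M.~Del Gratta, H.~El Faham, D.~Pagani and M.~Zaro,
arXiv:2612.37360.
\bibitem{Penin} A.~A.~Penin, Phys.\ Lett.\ B {\bf 745}, 69 (2015);
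T.~Liu and A.~A.~Penin, arXiv:1709.01092.
\bibitem{BFM} A.~Denner, G.~Weiglein and S.~Dittmaier, Nucl.\ Phys.\ B {\bf 440},
95 (1995); A.~Denner and S.~Dittmaier, Phys.\ Rev.\ D {\bf 54}, 4499 (1996).
\bibitem{Ditt} S.~Dittmaier, Phys.\ Rev.\ D {\bf 59}, 016007 (1999).
\bibitem{BS} R.~H.~Boels and C.~Schwinn, arXiv:1104.2280.
\bibitem{RD} M.~Roth and A.~Denner, Nucl.\ Phys.\ B {\bf 479}, 495 (1996),
hep-ph/9605420. Equation numbers refer to the arXiv version.
\bibitem{FR} S.~Ferrara and E.~Remiddi, Phys.\ Lett.\ B {\bf 53}, 347 (1974).
\end{thebibliography}

\end{document}
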